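\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\coev}{\mathsf{coev}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Vect}{\mathsf{vect}_\Bbbk}
\newcommand{\Sqrt}{\mathsf{Sqrt}_\cC(D,\xi_D)}
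\newcommand{\im}{\operatorname{im}}

\title[Modularity of M\"uger centralizers]{Modularity of M\"uger centralizers without Frobenius--Perron dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20, 18M15}
\keywords{double centralizer theorem, modular tensor category, M\"uger centralizer, relative monoidal center}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Laugwitz and Walton on the modularity of M\"uger centralizers in non-semisimple modular categories. The known proof depends on Shimizu's double centralizer theorem, and through it on Hopf monads and Frobenius--Perron dimensions. We prove the double centralizer theorem directly, from the injectivity of projective objects and two readings of the Hopf link. The modularity of relative monoidal centers and the decomposition theorem for modular categories follow, again without a dimension formula.
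\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proofs of the modularity theorems of Laugwitz and Walton \cite{LW}. Throughout, $\Bbbk$ is an algebraically closed field of any characteristic.

\smallskip

We start with the categories in question, which go back to Kerler--Lyubashenko \cite{KL}; further terminology is collected in Section~\ref{sec:prelim}. For a class $\cS$ of objects of a braided tensor category $\cD$, write $\sfC_\cD(\cS)$ for its \emph{M\"uger centralizer}, and $\cD':=\sfC_\cD(\cD)$ for the \emph{M\"uger center}.

\begin{definition}
A braided finite tensor category $\cD$ is \emph{non-degenerate} if $\cD'$ is \emph{trivial}, that is, consists of direct sums of copies of $\one$. It is \emph{modular} if it is also ribbon.
\end{definition}

Semisimplicity is not assumed. Modular categories are the input for three-dimensional topological field theories \cite{KL}, so it is useful to be able to cut new ones out of old ones. In the semisimple case, M\"uger did this by taking centralizers \cite[Corollary~3.5]{Mue}. The main theorem of \cite{LW} extends his result as follows. Here a full subcategory is \emph{topologizing} if finite direct sums and subquotients of its objects remain in it.

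\begin{theorem}[Theorem~\ref{thm:main}; {\cite[Theorem~4.3]{LW}}]\label{thm:main-intro}
For a topologizing braided tensor subcategory $\cE$ of a modular category $\cD$, we have $\sfC_\cD(\cE)'=\cE'$. Hence $\sfC_\cD(\cE)$ is modular exactly when $\cE$ is.
\end{theorem}

The proof in \cite{LW} is a short deduction from Shimizu's double centralizer theorem \cite[Theorem~4.9]{Shi1}, which holds all of the difficulty. Shimizu first uses the central Hopf monad to compute the Frobenius--Perron dimension of the subcategory generated by two tensor subcategories. From this he derives the dimension of a centralizer, and then he identifies the double centralizer by comparing dimensions. This draws on the Frobenius--Perron theory of surjective tensor functors and of monoidal centers. We know of no other proof in the non-semisimple case, and recent work such as \cite{SY} continues to rely on it.

\smallskip

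We prove the double centralizer theorem from the definitions, in the following form.

\begin{theorem}[Theorem~\ref{thm:double}]\label{thm:double-intro}
Let $\cE$ be a topologizing braided tensor subcategory of a braided finite tensor category $\cD$. Every object of $\sfC_\cD(\sfC_\cD(\cE))$ is a quotient of $K\ot T$ for some $K\in\cD'$ and $T\in\cE$.
\end{theorem}

The idea is as follows. Each $X\in\cD$ has two lifts $X^+$ and $X^-$ to the monoidal center. A morphism $X\to Y$ is a morphism $X^+\to Y^-$ precisely when its image lies in $\cD'$, and similarly for centralizers [Lemma~\ref{lem:pm}]. So centralizers control \emph{morphisms} between objects of the form $X^+\ot Y^-$. Because projective objects are injective, every subobject of such an object is the image of such a morphism [Lemma~\ref{lem:quot}], and so centralizers control \emph{subobjects} too [Proposition~\ref{prop:stab}]. It remains to look at the image and the kernel of one map, given by the Hopf link. The argument uses no dimension other than the length of an object, and no coends, Hopf monads, module categories or Deligne products.

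\smallskip

Next, we recover the main application in \cite{LW}. The notation is recalled in Section~\ref{sec:relative}.

\begin{theorem}[Theorem~\ref{thm:relative}; {\cite[Theorem~4.14]{LW}}]\label{thm:relative-intro}
Take a finite tensor category $\cC$, a non-degenerate braided finite tensor category $\cB$, and a faithful braided tensor functor $\overline{\cB}\to\cZ(\cC)$ with topologizing full image. Then the relative monoidal center $\cZ_\cB(\cC)$ is non-degenerate, and it is modular whenever $\Sqrt\neq\varnothing$.
\end{theorem}

For this we also prove directly that $\cZ(\cC)$ is non-degenerate [Proposition~\ref{prop:center}]. We quote, and do not reprove, Shimizu's theorem \cite{Shi2} that $\Sqrt$ parametrizes the twists of $\cZ(\cC)$; it serves only to translate the last hypothesis. Finally, we deduce the decomposition theorem \cite[Theorem~4.17]{LW} [Theorem~\ref{thm:decomp}], and we close with two examples [Section~\ref{sec:examples}].

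\smallskip

The theorems above are due to the authors cited; what we contribute is the proof, chiefly Proposition~\ref{prop:stab} and its use in Theorem~\ref{thm:double}. Several ingredients are borrowed. The lifts $X^\pm$ play a central role in \cite[Section~7]{Mue2} and \cite{Shi1}, and the categories $\cZ(\cS;\cD)$ below appear in \cite{Maj,Shi1}. The Hopf link map is a component of Lyubashenko's pairing \cite{Lyu}. Lemma~\ref{lem:quot} joins a standard step of Tannakian reconstruction \cite{DM,Del} to the observation of Etingof--Ostrik \cite{EO} that projectives are injective. The passage from Theorem~\ref{thm:double-intro} to Theorem~\ref{thm:main-intro} is that of \cite{Mue,LW}.

\section{Preliminaries on tensor categories}\label{sec:prelim}

Here we fix conventions for finite tensor categories [Section~\ref{sec:finite}], centralizers [Section~\ref{sec:braided}], and half-braidings [Section~\ref{sec:half}]. Our general reference is \cite{EGNO}. Monoidal categories are taken to be strict, and in formulas an object also stands for its identity morphism.

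\subsection{Finite tensor categories}\label{sec:finite}
A \emph{tensor category} is a locally finite $\Bbbk$-linear abelian rigid monoidal category with bilinear $\ot$ and simple unit $\one$. Its tensor product and duality functors are exact. The maps $\ev_A\colon A^*\ot A\to\one$ and $\coev_A\colon\one\to A\ot A^*$ give natural bijections
\[
\Hom(A^*\ot X,Y)\cong\Hom(X,A\ot Y),\qquad \Hom(X\ot A,Y)\cong\Hom(X,Y\ot A^*).
\]
Morphisms that correspond under these bijections are called \emph{mates}. We write $\langle X\rangle$ for the topologizing subcategory formed by the subquotients of the objects $X^{\oplus n}$.

A tensor category is \emph{finite} if it has a projective generator $P$. Then $\Hom(P,-)$ is an exact faithful functor to $\Vect$. If $\cE$ is a topologizing subcategory, then $P$ has a largest quotient $Q$ in $\cE$, and every morphism from $P$ to an object of $\cE$ factors through $Q$. Thus $Q$ is a projective generator of $\cE$, and $\cE$ is finite.

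\subsection{Braidings and M\"uger centralizers}\label{sec:braided}
Let $\cD$ be a braided finite tensor category with braiding $c$, and put $m_{X,Y}:=c_{Y,X}\circ c_{X,Y}$. Left and right duals in $\cD$ are isomorphic. For a class $\cS$ of objects, the full subcategory
\[
\sfC(\cS)=\sfC_\cD(\cS):=\{X\in\cD \mid m_{X,T}=X\ot T\text{ for all }T\in\cS\}
\]
is topologizing, contains $\one$, and is closed under tensor products and duals. We abbreviate $\sfC(\sfC(\cS))$ to $\sfC^2(\cS)$. This contains $\cS$ and grows with $\cS$.

As in \cite{LW}, a topologizing \emph{braided tensor subcategory} is required to contain $\one$ and to be closed under $\ot$. We will not need to assume that it is closed under duals.

\subsection{Half-braidings}\label{sec:half}
Let $\cS$ be a full subcategory of $\cD$ that contains $\one$ and is closed under tensor products and duals. The category $\cZ(\cS;\cD)$ consists of pairs $(V,\sigma)$, where $V\in\cD$ and $\sigma_T\colon V\ot T\to T\ot V$ is an isomorphism, natural in $T\in\cS$, with
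\begin{equation}\label{eq:mult}
\sigma_{S\ot T}=(S\ot\sigma_T)\circ(\sigma_S\ot T).
\end{equation}
Its morphisms are the morphisms of $\cD$ that commute with the half-braidings. It is a tensor category, with kernels, cokernels, tensor products and duals computed in $\cD$. The tensor product of $(V,\sigma)$ and $(W,\tau)$ has half-braiding $(\sigma_T\ot W)\circ(V\ot\tau_T)$, and the two duals of $(V,\sigma)$ have half-braidings $(\sigma_{{}^*T})^*$ and ${}^*(\sigma_{T^*})$. For $\cS=\cD$ we get the monoidal center $\cZ(\cD)$, which is braided.

There are two exact strict monoidal functors $\cD\to\cZ(\cD)$, given by
\[
X^+:=(X,\;c_{X,-}),\qquad X^-:=(X,\;c_{-,X}^{-1}).
\]
We use the same symbols for the restrictions of these objects to $\cZ(\cS;\cD)$.

\begin{remark}\label{rem:closed}
Since $\cZ(\cD)$ is braided, $X^+\ot Y^-\cong Y^-\ot X^+$. So if $X$ and $Y$ range over two classes that are closed under tensor products and duals, then the subquotients of the objects $X^+\ot Y^-$ in $\cZ(\cS;\cD)$ also form a class closed under tensor products and duals.
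\end{remark}

\begin{lemma}\label{lem:pm}
Let $g\colon A\to B$ be a morphism of $\cD$ with image $K$. Then $g$ is a morphism $A^+\to B^-$ in $\cZ(\cS;\cD)$ if and only if $K\in\sfC(\cS)$. The same holds for $A^-\to B^+$.
\end{lemma}

\begin{proof}
By naturality of $c$, either condition on $g$ says that $c_{B,T}\circ(g\ot T)=c_{T,B}^{-1}\circ(g\ot T)$ for all $T\in\cS$. The image of $g\ot T$ is $K\ot T$, so this means that $c_{K,T}=c_{T,K}^{-1}$.
\end{proof}

\section{Stable subobjects}\label{sec:stable}

In this section we show that certain subquotients are quotients [Section~\ref{sec:quot}]. We conclude that the stabilizer of a subobject of $A^+\ot B^-$ is its own double centralizer [Section~\ref{sec:stab}].

\subsection{Subquotients as quotients}\label{sec:quot}
The next result is known in substance, and we include its short proof.

\begin{lemma}\label{lem:quot}
Let $\cA$ be a tensor category with an exact faithful linear functor $U\colon\cA\to\Vect$. Take $X\in\cA$ such that $\langle X\rangle$ is closed under tensor products and left and right duals. Then every object of $\langle X\rangle$ is a quotient of some $X^{\oplus n}$.
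\end{lemma}

\begin{proof}
List a basis of $U(X)$ as a vector $x\in U(X^{\oplus d})$. Let $G\subseteq X^{\oplus d}$ be a subobject of minimal length with $x\in U(G)$. For $M\in\cA$, consider
\[
\Hom(G,M)\longrightarrow U(M),\qquad f\longmapsto U(f)(x).
\]
This map is injective, since $U(f)(x)=0$ forces $\ker f=G$ by minimality. It is surjective for $M=X$, as the $d$ projections show. Surjectivity passes to direct sums and quotients. It also passes to a subobject $M_0\subseteq M$: if $U(f)(x)\in U(M_0)$, then $G\to M/M_0$ is zero by injectivity. So $\Hom(G,-)\cong U$ on $\langle X\rangle$, and $G$ is a projective generator of $\langle X\rangle$.

The functor $\Hom(G^*\ot G\ot G^*,-)\cong\Hom(G,\,G\ot-\ot G^{**})$ is therefore exact on $\langle X\rangle$. Hence $G^*\ot G\ot G^*$ is projective in $\langle X\rangle$, and so is its retract $G^*$. Duality is an anti-equivalence of $\langle X\rangle$, so $G$ is injective there. Thus the generator $G$ is a direct summand of $X^{\oplus d}$.
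\end{proof}

\subsection{Stabilizers}\label{sec:stab}
Let $\cD$ be a braided finite tensor category with projective generator $P$. Lemma~\ref{lem:quot} applies to each $\cZ(\cS;\cD)$, with $U=\Hom_\cD(P,-)$.

\begin{definition}
Take $(V,\sigma)\in\cZ(\cD)$, a subobject $W\subseteq V$ in $\cD$, and $T\in\cD$. We call $W$ \emph{$T$-stable} if $\sigma_T(W\ot T)\subseteq T\ot W$. The \emph{stabilizer} of $W$ is the class of all such $T$.
\end{definition}

The objects $W\ot T\cong T\ot W$ have equal length, so an inclusion in either direction between $\sigma_T(W\ot T)$ and $T\ot W$ is an equality. The stabilizer $\cS$ of $W$ contains $\one$, and is closed under isomorphisms and tensor products by \eqref{eq:mult}. It is also closed under duals, because \eqref{eq:mult} and naturality of $\sigma$ at $\ev_T$ give
\[
\sigma_{T^*}^{-1}=(\ev_T\ot V\ot T^*)\circ(T^*\ot\sigma_T\ot T^*)\circ(T^*\ot V\ot\coev_T).
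\]
So $W$ is a subobject of $(V,\sigma)$ in $\cZ(\cS;\cD)$.

\begin{proposition}\label{prop:stab}
Take $(V,\sigma)=A^+\ot B^-$ with $A,B\in\cD$. The stabilizer $\cS$ of any subobject $W\subseteq V$ satisfies $\sfC^2(\cS)=\cS$.
\end{proposition}

\begin{proof}
In $\cZ(\cS;\cD)$, the subcategory $\langle P^+\ot P^-\rangle$ consists of the subquotients of all objects $X^+\ot Y^-$. By Remark~\ref{rem:closed} and Lemma~\ref{lem:quot}, $W$ is the image of a morphism
\[
f\colon X^+\ot P^-\longrightarrow A^+\ot B^-
\]
in $\cZ(\cS;\cD)$, with $X=P^{\oplus n}$. Its mate $g\colon(A^*\ot X)^+\to(B\ot P^*)^-$ has image in $\sfC(\cS)$ by Lemma~\ref{lem:pm}. Since $\sfC(\cS)\subseteq\sfC(\sfC^2(\cS))$, the same lemma shows that $g$ is a morphism in $\cZ(\sfC^2(\cS);\cD)$. Then so is its mate $f$, and $W=\im f$ is $T$-stable for every $T\in\sfC^2(\cS)$.
\end{proof}

\section{Modularity of centralizers and of relative centers}\label{sec:modular}

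We now prove the double centralizer theorem and the main theorem [Section~\ref{sec:main}]. We then treat relative monoidal centers [Section~\ref{sec:relative}] and the decomposition theorem [Section~\ref{sec:decomp}].

\subsection{M\"uger centralizers}\label{sec:main}
Keep $\cD$ and $P$ as in Section~\ref{sec:stab}. For $T\in\cD$, the Hopf link with both components cut open gives a morphism $h_T\colon T^*\ot T\to P\ot P^*$, namely
\[
h_T:=(\ev_T\ot P\ot P^*)\circ(T^*\ot m_{T,P}\ot P^*)\circ(T^*\ot T\ot\coev_P).
\]
Each of its two mates can be written with a half-braiding:
\begin{align}
(m_{T,P}\ot P^*)\circ(T\ot\coev_P)&=\sigma_T\circ(\coev_P\ot T)
&&\text{for }(V,\sigma)=P^+\ot(P^*)^-,\label{eq:first}\\
(\ev_T\ot P)\circ(T^*\ot m_{T,P})&=(P\ot\ev_T)\circ\sigma_P
&&\text{for }(V,\sigma)=(T^*)^-\ot T^+.\label{eq:second}
\end{align}
Indeed, the hexagon axioms and the naturality of $c$ at $\coev_P$ and $\ev_T$ give
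\begin{align*}
(c_{T,P}\ot P^*)\circ(T\ot\coev_P)&=(P\ot c^{-1}_{T,P^*})\circ(\coev_P\ot T),\\
(\ev_T\ot P)\circ(T^*\ot c_{P,T})&=(P\ot\ev_T)\circ(c^{-1}_{P,T^*}\ot T).
\end{align*}
Follow the first identity by $c_{P,T}\ot P^*$, and precede the second by $T^*\ot c_{T,P}$.

\begin{theorem}\label{thm:double}
Let $\cE$ be a topologizing braided tensor subcategory of a braided finite tensor category $\cD$, and let $Q$ be a projective generator of $\cE$. Every $Y\in\sfC^2(\cE)$ is a quotient of $K\ot Q$ for some $K\in\cD'$. In particular, $\sfC^2(\cE)=\cE$ if $\cD$ is non-degenerate.
\end{theorem}

\begin{proof}
\emph{Step 1: $\im h_Y\subseteq\im h_Q$.}
Put $(V,\sigma):=P^+\ot(P^*)^-$ and $W:=\im h_Q\subseteq V$. The morphisms
\[
u_T:=\sigma_T\circ(\coev_P\ot T)\colon T\longrightarrow T\ot V
\]
are natural in $T\in\cD$. By \eqref{eq:first}, $h_T$ is the mate of $u_T$, so $\im h_T\subseteq W$ if and only if $\im u_T\subseteq T\ot W$. This holds for $T=Q$, and hence by naturality for all $T\in\cE$. Taking $T=\one$, we see that $\coev_P$ factors through $W$.

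Now let $T\in\cE$. By \eqref{eq:mult}, we have $u_{Q\ot T}=(Q\ot\sigma_T)\circ(u_Q\ot T)$, and this lands in $Q\ot T\ot W$ because $Q\ot T\in\cE$. So its mate $\sigma_T\circ(h_Q\ot T)$ lands in $T\ot W$. That is, $W$ is $T$-stable. The stabilizer of $W$ thus contains $\cE$, and by Proposition~\ref{prop:stab} it contains $Y$. As $\coev_P$ factors through $W$, we get $\im u_Y\subseteq Y\ot W$, as required.

\smallskip

\emph{Step 2: $Y^+\in\langle P^-\ot Q^+\rangle$ in $\cZ(\cD)$.}
Write $V_T:=(T^*)^-\ot T^+$. This time put $(V,\sigma):=V_Q\oplus V_Y$, and let $e:=(\ev_Q,\ev_Y)\colon V\to\one$, a morphism in $\cD$. The morphisms
\[
e_X:=(X\ot e)\circ\sigma_X\colon V\ot X\longrightarrow X
\]
are natural in $X\in\cD$. By \eqref{eq:second}, the mate of $e_P$ is $h:=(h_Q,h_Y)\colon V\to P\ot P^*$. Let $N:=\ker h$. Then $e_X$ vanishes on $N\ot X$ for $X=P$, and hence by naturality for all $X$. Taking $X=\one$, we see that $e$ descends to $\bar e\colon V/N\to\one$.

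Now let $X\in\cD$. By \eqref{eq:mult}, we have $e_{X\ot P}=(X\ot e_P)\circ(\sigma_X\ot P)$, and this vanishes on $N\ot X\ot P$. So its mate $(X\ot h)\circ\sigma_X$ vanishes on $N\ot X$. That is, $N$ is $X$-stable. Thus $V/N$ is a quotient of $V$ in $\cZ(\cD)$, and by Step~1 the map $V_Q\to V/N$ is already an epimorphism.

Consider the following morphism in $\cZ(\cD)$:
\[
Y^+\xrightarrow{\ \coev_Y\ot Y\ }Y^-\ot V_Y\longrightarrow Y^-\ot(V/N).
\]
It is a monomorphism, since $Y\ot\bar e$ is a left inverse in $\cD$ by the zigzag identity. So $Y^+$ is a subquotient of $Y^-\ot V_Q=(Y\ot Q^*)^-\ot Q^+$, which lies in $\langle P^-\ot Q^+\rangle$.

\smallskip

\emph{Step 3: conclusion.}
Step~2 holds for every object of $\sfC^2(\cE)$. Hence $\langle P^-\ot Q^+\rangle$ consists exactly of the subquotients of the objects $X^-\ot Z^+$ with $X\in\cD$ and $Z\in\sfC^2(\cE)$. By Remark~\ref{rem:closed} and Lemma~\ref{lem:quot}, there is an epimorphism $f\colon X^-\ot Q^+\to Y^+$ in $\cZ(\cD)$, with $X=P^{\oplus n}$. By Lemma~\ref{lem:pm}, its mate $g\colon X^-\to(Y\ot Q^*)^+$ has image $K\in\cD'$. Then $f=(Y\ot\ev_Q)\circ(g\ot Q)$ factors through $K\ot Q$, so $Y$ is a quotient of $K\ot Q$. If $\cD'$ is trivial, then $K\ot Q$ is a sum of copies of $Q$, and $Y\in\cE$.
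\end{proof}

\begin{theorem}\label{thm:main}
Let $\cE$ be a topologizing braided tensor subcategory of a non-degenerate braided finite tensor category $\cD$. Then $\cE$ and $\sfC_\cD(\cE)$ are braided finite tensor categories, and
\[
\sfC_\cD(\cE)'=\cE'.
\]
If $\cD$ is modular, then $\sfC_\cD(\cE)$ is modular exactly when $\cE$ is.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:double}, $\cE=\sfC^2(\cE)$. So $\cE$ and $\sfC(\cE)$ are both centralizers, and are braided finite tensor categories by Sections~\ref{sec:finite} and~\ref{sec:braided}. Moreover,
\[
\sfC(\cE)'=\sfC(\cE)\cap\sfC^2(\cE)=\sfC(\cE)\cap\cE=\cE'.
\]
A twist on $\cD$ restricts to both subcategories. In that case, each is modular if and only if their common M\"uger center is trivial.
\end{proof}

\subsection{Application: relative monoidal centers}\label{sec:relative}
Let $\cC$ be a finite tensor category, not necessarily braided. Its center $\cZ(\cC)$ is a braided finite tensor category \cite[Section~7.13]{EGNO}. It is known to be non-degenerate, as a consequence of its factorizability \cite[Proposition~8.6.3]{EGNO}. We give a direct proof.

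We use the usual description of free objects of the center \cite{DS}, \cite[Section~2]{Shi1}. For $X\in\cC$, the coend $L=\int^{T\in\cC}T^*\ot X\ot T$ exists and carries a half-braiding $\tau$. If $\eta\colon X\to L$ is the component at $T=\one$, then the component at any $T$ is the mate of $\tau_T\circ(\eta\ot T)$. So every family $\beta_T\colon X\ot T\to T\ot M$ that is natural in $T$ has the form
\begin{equation}\label{eq:free}
\beta_T=(T\ot b)\circ\tau_T\circ(\eta\ot T)\qquad\text{for some } b\colon L\to M.
\end{equation}

\begin{proposition}\label{prop:center}
The center $\cZ(\cC)$ of a finite tensor category is non-degenerate.
\end{proposition}

\begin{proof}
Let $(V,\sigma)\in\cZ(\cC)'$. Then $\tau_V=\sigma_L^{-1}$. By \eqref{eq:free} and naturality of $\sigma$ at $\eta$, every natural family $\beta$ as above satisfies
\begin{equation}\label{eq:beta}
\beta_V=(V\ot\beta_\one)\circ\sigma_X^{-1}.
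\end{equation}
To produce such families, identify $\cC$, as a linear category, with the finite-dimensional modules over a finite-dimensional algebra $R$. Let $P=R$ and $I=\Hom_\Bbbk(R,\Bbbk)$, and let $|T|=\Hom(P,T)$ be the vector space underlying $T$. There are natural monomorphisms
\[
T\longrightarrow\Hom_\Bbbk(R,|T|)=|T|\ot_\Bbbk I,\qquad
|T|\ot_\Bbbk\one\cong\Hom(\one,T\ot P^*)\ot_\Bbbk\one\longrightarrow T\ot P^*.
\]
The first is $t\mapsto(s\mapsto st)$, and the second is monic because $\one$ is simple. For $r\in R$, insert the action of $r$ on $|T|$ between them to get a natural family
\[
\beta^r_T\colon\ X\ot T\longrightarrow|T|\ot_\Bbbk(X\ot I)\xrightarrow{\ r\ }|T|\ot_\Bbbk(X\ot I)\longrightarrow T\ot P^*\ot X\ot I.
\]

First take $X=\one$. Then $\beta^r_T=0$ if and only if $rT=0$. By \eqref{eq:beta}, the annihilator of the simple module $\one$ kills $V$, so we may assume $V=\one^{\oplus n}$ in $\cC$. Next take any $X$ and $r=1$. By naturality, $\beta^1_V=(V\ot\beta^1_\one)\circ\varphi$, where $\varphi\colon X\ot\one^{\oplus n}\to\one^{\oplus n}\ot X$ is the canonical isomorphism. Since $\beta^1_\one$ is monic, \eqref{eq:beta} gives $\sigma_X^{-1}=\varphi$. So $(V,\sigma)=\one^{\oplus n}$ in $\cZ(\cC)$.
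\end{proof}

Now let $\cB$ be a braided finite tensor category, and let $\overline{\cB}$ be $\cB$ with the inverse braiding. A \emph{$\cB$-central structure} on $\cC$ is a faithful braided tensor functor $G\colon\overline{\cB}\to\cZ(\cC)$. Its \emph{full image} $G(\overline{\cB})$ is the full subcategory of objects isomorphic to some $G(B)$. The \emph{relative monoidal center} is
\[
\cZ_\cB(\cC):=\sfC_{\cZ(\cC)}\big(G(\overline{\cB})\big).
\]

Let $D$ be the distinguished invertible object of $\cC$, and let $\xi_D(X)\colon D\ot X\to X^{****}\ot D$ be the Radford isomorphism. Consider an invertible object $V$ with a natural isomorphism $s_X\colon V\ot X\to X^{**}\ot V$ compatible with tensor products. The pair $(V,s)$ is a \emph{square root} of $(D,\xi_D)$ if some isomorphism $V^{**}\ot V\cong D$ carries $(s_X^{**}\ot V)\circ(V^{**}\ot s_X)$ to $\xi_D(X)$ for all $X$. The set of isomorphism classes of square roots is denoted by $\Sqrt$. Shimizu proved that it is in bijection with the set of ribbon structures on $\cZ(\cC)$ \cite[Section~5]{Shi2}.

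\begin{theorem}\label{thm:relative}
Let $G$ be a $\cB$-central structure on $\cC$, with $\cB$ non-degenerate and $G(\overline{\cB})$ topologizing. Then $\cZ_\cB(\cC)$ is a non-degenerate braided finite tensor category. If $\Sqrt\neq\varnothing$, then it is modular.
\end{theorem}

\begin{proof}
Put $\cE:=G(\overline{\cB})$. If $G(B)\in\cE'$, then $B\in\cB'$, because $G$ is braided and faithful. So $\cE'$ is trivial. By Proposition~\ref{prop:center} and Theorem~\ref{thm:main}, $\cZ_\cB(\cC)'=\cE'$ is trivial too. If $\Sqrt\neq\varnothing$, then $\cZ(\cC)$ has a twist, which restricts to $\cZ_\cB(\cC)$.
\end{proof}

\subsection{The decomposition theorem}\label{sec:decomp}
The result below is \cite[Theorem~4.17]{LW}; the semisimple case is \cite[Theorem~4.2]{Mue}. Lemma~\ref{lem:quot} takes the place of the dimension count.

\begin{theorem}\label{thm:decomp}
If $\cE$ is a non-degenerate topologizing braided tensor subcategory of a modular category $\cD$, then $\ot$ induces a ribbon equivalence $\Phi\colon\cE\boxtimes\sfC_\cD(\cE)\to\cD$.
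\end{theorem}

\begin{proof}
Put $\cF:=\sfC(\cE)$. The functor $\Phi$ is exact, since $\ot$ is exact in each variable \cite[Section~1.11]{EGNO}. It is a braided tensor functor preserving twists, since $\cE$ and $\cF$ centralize each other.

As $\cE\cap\cF=\cE'$ is trivial, a morphism from $A\in\cE$ to $B\in\cF$ factors through a sum of copies of the simple object $\one$. Hence $\Hom(A,B)\cong\Hom(A,\one)\ot_\Bbbk\Hom(\one,B)$. For $X_1,Y_1\in\cE$ and $X_2,Y_2\in\cF$, taking mates gives
\[
\Hom(X_1\ot X_2,\,Y_1\ot Y_2)\cong\Hom(Y_1^*\ot X_1,\,Y_2\ot X_2^*)\cong\Hom(X_1,Y_1)\ot_\Bbbk\Hom(X_2,Y_2).
\]
Every object of $\cE\boxtimes\cF$ is both a cokernel and a kernel of morphisms between objects of the form $X_1\boxtimes X_2$. So $\Phi$ is fully faithful.

Let $Q_1$ and $Q_2$ be projective generators of $\cE$ and $\cF$. The category $\cA:=\langle Q_1\ot Q_2\rangle$ consists of the subquotients of all $X_1\ot X_2$ as above, so it is closed under tensor products and duals. By Theorem~\ref{thm:double}, $\sfC(\cA)\subseteq\sfC(\cE)\cap\sfC(\cF)=\cF\cap\cE$ is trivial, and then $\cA=\sfC^2(\cA)=\cD$. By Lemma~\ref{lem:quot}, each object of $\cD$ is the cokernel of a morphism between sums of copies of $Q_1\ot Q_2$. Since $\Phi$ is full and exact, it is essentially surjective.
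\end{proof}

\section{Examples}\label{sec:examples}

We end by illustrating the proof, and by showing that finiteness is needed. Take $\Bbbk=\mathbb{C}$. Let $\cD$ be the category of finite-dimensional vector spaces graded by an abelian group $\Gamma$, with braiding given by a bicharacter $\chi$. The double braiding is given by $b(x,y):=\chi(x,y)\chi(y,x)$. Let $\cE$ consist of the objects supported on a subgroup $H$.

\begin{example}
Suppose that $\Gamma$ is finite, and let $P$ be the sum of the simple objects $\Bbbk_x$. The degree zero part of $P\ot P^*$ is the space of functions on $\Gamma$, and $h_{\Bbbk_t}$ picks out the character $b(t,-)$. For $\Bbbk_y\in\sfC^2(\cE)$, Step~1 in the proof of Theorem~\ref{thm:double} says that $b(y,-)$ is a linear combination of the $b(t,-)$ with $t\in H$. Steps~2 and~3 then play the role of the linear independence of characters: they show that $y-t$ lies in the radical of $b$ for some $t\in H$.
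\end{example}

\begin{example}
Let $\Gamma=\mathbb{Z}\times\mathbb{Z}/2$ and $\chi((a,s),(a',s'))=2^{aa'}(-1)^{as'}$, and take $H=2\mathbb{Z}\times0$. Both $\cD$ and $\cE$ are ribbon with trivial M\"uger center. However, $\sfC_\cD(\cE)$ is supported on $0\times\mathbb{Z}/2$, and it is symmetric with two simple objects. So Theorem~\ref{thm:main} fails for tensor categories that are only locally finite, even semisimple ones.
\end{example}

\end{document}
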